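\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\PMap}{PMap}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Ends}{Ends}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\genus}{genus}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathcal Q}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}

\begin{document}

\title[Bounded presentations for mapping class groups]
{Bounded presentations and highly connected models for infinite-type surface mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

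\begin{abstract}
Let $S$ be a stable infinite-type surface whose mapping class group is boundedly generated. We prove that $\Map(S)$ is boundedly presented. More generally, for every $n$ we construct an $n$-connected complex, with cells of uniformly bounded size, on which $\Map(S)$ acts so that the orbit map is a quasi-isometry. If $S$ has finitely many types of ends, the action is cocompact. Bounded presentations were previously known when $\Map(S)$ is coarsely bounded or hyperbolic.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $S$ be a connected, orientable surface of infinite type without boundary. A Polish group is \textit{boundedly generated} if it has a coarsely bounded generating set. It is \textit{boundedly presented} if it has a presentation on such a set whose relators have bounded length. Finite-type mapping class groups are finitely presented, and we prove the corresponding statement for every \textit{stable} $S$, meaning that each end has a stable neighborhood (Section~\ref{sec:ends}).

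\begin{theorem}\label{thm:pres}
Let $S$ be a stable infinite-type surface. Then $\Map(S)$ is boundedly presented if and only if it is boundedly generated.
\end{theorem}

We also obtain an analogue of the property $F_\infty$. A \textit{geometric complex} for a boundedly generated Polish group $G$ is a countable connected CW complex $Y$, with an action of $G$ permuting its cells, such that
\begin{enumerate}
\item[(i)] each cell is fixed pointwise by an open subgroup;
\item[(ii)] the orbit map from $G$ to the graph $Y^{(1)}$ is a quasi-isometry;
\item[(iii)] for some $C$, each cell lies in a subcomplex with at most $C$ cells.
\end{enumerate}

\begin{theorem}\label{thm:model}
Let $S$ be a stable infinite-type surface with boundedly generated $\Map(S)$, and let $n\geq 0$.
\begin{enumerate}
\item There is an $n$-connected geometric complex for $\Map(S)$.
\item If $\Map(S)$ has finitely many orbits on $\Ends(S)$, then the complex may be chosen to have finitely many orbits of cells.
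\end{enumerate}
\end{theorem}

For the pure mapping class group no hypothesis on $S$ is needed.

\begin{corollary}\label{cor:pure}
Let $S$ be any infinite-type surface. If $\PMap(S)$ is boundedly generated, then it is boundedly presented, and it has a cocompact $n$-connected geometric complex for every $n$.
\end{corollary}

Mann--Rafi \cite{MR} determined when $\Map(S)$ is boundedly generated for a class of surfaces containing the stable ones. Rosendal asks which geometric properties these groups have \cite[Problem~2]{Ro2}. Schaffer-Cohen \cite{SC} obtained a bounded presentation for the plane minus a Cantor set by showing that its mapping class group is hyperbolic. By Bar-Natan--Verberne \cite{BV}, that argument reaches only three families of stable surfaces beyond the coarsely bounded case, and all the remaining groups have infinite coarse rank. We know of no earlier bounded presentation for any of the latter. They include the mapping class groups of the ladder, of the bi-infinite flute, and of closed surfaces of positive genus minus a Cantor set. The case $n=0$ of Theorem~\ref{thm:model} is given by the graph models of Branman--Domat--Hoganson--Lyman \cite{BDHL} and Kopreski--Shaji \cite{KS}.

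We do not know whether Theorem~\ref{thm:pres} holds without stability. Our fillings also come with no estimate on their size. In particular, we make no claim about Dehn functions, or about the higher connectivity of Rips complexes.

\subsection{Outline}

We build on an idea of \cite{KS}, which is to model $\Map(S)$ by the orbit of a marked compact subsurface with coarsely bounded stabilizer. We also control an infinite family of mapping classes by reading them off a single compact surface, embedded in $S$ in many ways; a similar device appears in \cite[\S6.1]{KS}. There this gives a uniform bound on intersection numbers; we need a uniform bound on distance.

Section~\ref{sec:prelim} collects background. In Section~\ref{sec:color} we sort small neighborhoods of ends into finitely many \textit{colors}. Section~\ref{sec:cores} shows that distances in the model can be bounded in terms of colors alone, although one color may cover infinitely many homeomorphism types. In Section~\ref{sec:poset} we prove that the colored subsurfaces of bounded complexity form a highly connected poset. Filtering a directed poset in this way is Brown's method \cite{Br}. It has been combined with arc complexes for braided Thompson groups and asymptotically rigid mapping class groups \cite{BFMWZ,ABFPW,ABKL}, and we borrow that strategy. Section~\ref{sec:complex} assembles the complex and proves the main results.

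\section{Preliminaries}\label{sec:prelim}

Write $G=\Map(S)$ and $E=\Ends(S)$. For a compact subsurface $K$, let $\nu_K\leq G$ consist of the classes with a representative that is the identity on $K$. These open subgroups form a neighborhood basis at the identity.

\subsection{Coarse geometry}

A subset of a Polish group is \textit{coarsely bounded} if it is bounded in every continuous left-invariant pseudometric. Such sets are closed under conjugation and finite products. If $G$ is boundedly generated, then $\nu_K$ is coarsely bounded for all large $K$, and any open subgroup generates $G$ together with a finite set \cite[Prop.~2.15, Thm.~2.40]{Ro1}. The quasi-isometry type of $G$ is that of the word metric for $H\cup F$, with $H$ and $F$ as follows.

\begin{theorem}[{\cite[Prop.~8]{BDHL}, \cite[\S4]{KS}}]\label{thm:car}
Let $H\leq G$ be open and coarsely bounded, and let $F$ be a finite symmetric set with $G=\langle H,F\rangle$. Join $gH$ to $kH$ whenever $g^{-1}k\in HFH$. The orbit map from $G$ to the resulting graph on $G/H$ is a quasi-isometry.
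\end{theorem}

\begin{proposition}[{\cite[\S\S6.A, 7.B]{CH}}]\label{prop:ch}
Let $X$ generate a group. Suppose that the word metric of $X$ is quasi-isometric to a connected graph whose fundamental group is normally generated by loops of bounded length. Then the group has a presentation on $X$ with relators of bounded length.
\end{proposition}

\subsection{Stable ends}\label{sec:ends}

Homeomorphisms between clopen subsets of $E$ are required to match up the non-planar ends. We use the classification of surfaces \cite{Ri} freely. In particular, every homeomorphism of $E$ is induced by an element of $G$, and a surface of genus $0$ or $\infty$ with one boundary circle is determined by its ends.

The \textit{type} of an end is its $G$-orbit. If a homeomorphism between clopen sets sends $p$ to $q\neq p$, then some element of $G$ exchanges small neighborhoods of $p$ and $q$, sends $p$ to $q$, and fixes all ends outside these neighborhoods. Hence homeomorphisms between clopen sets preserve types.

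A clopen set $U$ is \textit{stable with center $p\in U$} if every clopen neighborhood of $p$ in $U$ is homeomorphic to $U$ by a map fixing $p$. The surface is \textit{stable} if every end is the center of a stable set. This agrees with the definition in \cite{MR}, by \cite[Lem.~4.17]{MR}. We assume from now on that $S$ is stable. The homeomorphism type of a stable set depends only on the type $x$ of its center, and we denote it by $T_x$.

For types $x,y$, write $y\lhd x$ if the ends of type $x$ are accumulation points of $y$. Write $y\preceq x$ if $y=x$ or $y\lhd x$. Both relations are transitive, and $\preceq$ is a partial order \cite[Lem.~4.17]{MR}. Note that $x\lhd x$ is possible. The definition of stability gives:
\begin{quote}
$(*)$ If $U$ is stable with center $p$ of type $x$, then $U\setminus\{p\}$ contains an end of type $y$ if and only if $y\lhd x$. In that case it contains infinitely many.
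\end{quote}

\begin{lemma}\label{lem:partition}
Every clopen partition of $E$ is refined by a finite partition into stable sets. Any finitely many given ends may be taken as centers of distinct parts.
\end{lemma}

\begin{proof}
Cover $E$ by finitely many stable sets, each inside one of the given parts, whose centers are distinct and include the given ends. Shrink each set so that it omits the other centers, by deleting small neighborhoods of them. The sets still cover $E$. Now remove from each set its predecessors.
\end{proof}

By $(*)$ it follows that there are finitely many maximal types, and that every type lies below one of them. Call a type \textit{mobile} if it is an infinite set. A type $y$ is mobile if and only if $y\lhd x$ for some maximal $x$. The next lemma is a variant of \cite[Lem.~4.18]{MR}.

\begin{lemma}\label{lem:absorb}
If a clopen set $V$ contains infinitely many ends of type $y$, then $V\sqcup T_y\cong V$.
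\end{lemma}

\begin{proof}
Choose ends $p_i\in V$ of type $y$ that are distinct from each other and from their limit $p$. Choose disjoint stable neighborhoods $U_i\subset V\setminus\{p\}$ of the $p_i$, with diameters tending to zero. Use homeomorphisms $T_y\to U_1\to U_2\to\cdots$, and the identity elsewhere.
\end{proof}

We need one part of the classification of locally bounded mapping class groups.

\begin{theorem}[{\cite[Thm.~1.4]{MR}}]\label{thm:mr}
Suppose that $G$ has a coarsely bounded identity neighborhood but is not coarsely bounded. Then there is a finite-type subsurface $\Sigma_0\subset S$ with the following property. If $p$ is a maximal end lying in a complementary component $R$ of $\Sigma_0$, and $N$ is a neighborhood of $p$ in $S$, then $h(N)\supset R$ for some homeomorphism $h$ of $S$.
\end{theorem}

\subsection{Highly connected complexes}

Let $\Sigma$ be a compact connected orientable surface of genus $g$, and let $\Lambda$ be a set of $k$ of its boundary circles. Vertices below are isotopy classes, and endpoints of arcs may slide along the circles in $\Lambda$. The references collapse these circles to marked points.

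\begin{theorem}\label{thm:arcs}\leavevmode
\begin{enumerate}
\item \textup{\cite[Prop.~7.2]{HW}} Let $D$ be a non-empty finite set of points on the boundary circles outside $\Lambda$. Take as vertices the arcs from $D$ to $\Lambda$. Take as simplices the systems that are disjoint away from $D$ and end on distinct circles of $\Lambda$. This complex is $(k-2)$-connected.
\item \textup{\cite[\S3]{BFMWZ}} Take as vertices the arcs joining two distinct circles of $\Lambda$. Take as simplices the disjoint systems that meet no circle twice. This complex is $(\lfloor (k-2)/3\rfloor-1)$-connected.
\item \textup{\cite{HV}} Let $I$ be a non-empty finite disjoint union of open intervals in $\partial\Sigma$. A \emph{tethered chain} is an ordered pair of simple closed curves crossing once, together with an otherwise disjoint arc from the second curve to $I$. The complex of systems of disjoint tethered chains is $\lfloor (g-3)/2\rfloor$-connected.
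\end{enumerate}
\end{theorem}

For such a system $\tau$, \textit{cutting along $\tau$} yields the complement $\Sigma_\tau$ of an open regular neighborhood of $\tau\cup\partial\Sigma$. This surface is connected. In (1) and (2), cutting merges the boundary circles joined by $\tau$. In (3), it lowers the genus by one for each chain.

We use two standard facts from homotopy theory. First, coning off $(n-1)$-connected subcomplexes of a complex produces an $n$-connected pair. The second is the carrier lemma \cite[Lem.~10.1]{Bj}. Assign to each simplex $s$ of a complex $X$ a subcomplex $C(s)$ of a complex $X'$, monotonically under inclusion. If every $C(s)$ is $(n-1)$-connected, then some map $X^{(n)}\to X'$ sends each $s$ into $C(s)$. If every $C(s)$ is contractible, then any two such maps are homotopic.

\section{Colored subsurfaces}\label{sec:color}

If $G$ is coarsely bounded, then a point satisfies Theorem~\ref{thm:model}. We therefore assume that $G$ is boundedly generated but not coarsely bounded.

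\subsection{A finite set of types}

Call a set of types \textit{connected} if the graph joining $\preceq$-comparable members is connected. The set $Z$ below plays a role similar to that of the sets $W_{A,B}$ in \cite[Lem.~6.10]{MR}.

\begin{proposition}\label{prop:Z}
There is a finite set $Z$ of types, containing the maximal ones, such that for every type $y\notin Z$ the set
\[
J(y)=\{z\in Z: y\lhd z\}
\]
is connected and contains a mobile type.
\end{proposition}

\begin{proof}
Let $\mathcal A$ be a finite partition of $E$ into stable sets that refines the partition induced by $\Sigma_0$. The subgroup $V$ preserving each part of $\mathcal A$ is open, so $G=\langle V,F\rangle$ for some finite symmetric $F$. Let $\mathcal B$ be a finite partition into stable sets that refines $\mathcal A$ and every $f^{-1}\mathcal A$, $f\in F$. Let $Z$ be the set of types of centers of parts of $\mathcal A$ and $\mathcal B$. By $(*)$, it contains the maximal types.

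Fix $y\notin Z$. For an end $p$ of type $y$, let $a(p)$ and $b(p)$ be the centers of the parts of $\mathcal A$ and $\mathcal B$ containing $p$. By $(*)$, the types of the ends $a(p),b(p)$ are exactly the members of $J(y)$. Comparing ends through their types, we have
\[
a(vp)=a(p),\qquad b(p)\preceq a(p),\qquad b(p)\preceq a(fp)
\]
for $v\in V$ and $f\in F$. The last relation holds because $f$ maps the $\mathcal B$-part of $p$ into the $\mathcal A$-part of $fp$. Since $G$ is transitive on $y$, the set $J(y)$ is connected.

Suppose that $J(y)$ contains no mobile type. By $(*)$, an end with finite orbit is the center of any stable set containing it. Hence $b(p)=a(p)$, and $a(gp)=g\,a(p)$ for $g\in V\cup F$. Therefore $a(gp)=g\,a(p)$ for all $g\in G$ and all $p$ of type $y$.

Fix $p$. The end $a(p)$ is maximal and not isolated, so it lies in a complementary component $R$ of $\Sigma_0$. Apply Theorem~\ref{thm:mr} to a neighborhood $N$ of $a(p)$ that is disjoint from a neighborhood of $p$. Then $q=h(p)$ has type $y$ and is not an end of $R$, so $a(q)\neq a(p)$. On the other hand, some $g\in G$ sends $p$ to $q$ and fixes $a(p)$, by exchanging small neighborhoods. This contradicts $a(gp)=g\,a(p)$.
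\end{proof}

Fix such a set $Z$. If there are finitely many types, we let $Z$ be the set of all types.

\begin{definition}
Let $U\subset E$ be non-empty and clopen.
\begin{enumerate}
\item $U$ has the \textit{standard color} $z\in Z$ if $U\cong T_z$.
\item $U$ has the \textit{minor color} $J\subset Z$ if $U\cong T_{y_1}\sqcup\dots\sqcup T_{y_r}$, where $y_i\notin Z$ and $J(y_i)=J$ for every $i$.
\end{enumerate}
A type $z\in Z$ \textit{absorbs} the standard color $z'$ if $z'\lhd z$, and the minor color $J$ if $z\in J$. A color is \textit{additive} if it is minor, or if it is standard and absorbs itself.
\end{definition}

There are finitely many colors. A set has at most one color, since the color can be read off from the types that are maximal among those occurring in the set. Every minor color and every mobile standard color is absorbed by a maximal type.

\begin{lemma}\label{lem:colors}\leavevmode
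\begin{enumerate}
\item A finite disjoint union of colored sets has the standard color $z$ if and only if one of the sets has color $z$ and $z$ absorbs the colors of all the others.
\item The union of two disjoint sets of the same additive color has that color.
\item Let $z\in Z$ be non-additive. A set of color $z$ contains exactly one end of type $z$. A set of any other color contains none or infinitely many.
\end{enumerate}
\end{lemma}

\begin{proof}
The ``if'' direction of (1) follows from Lemma~\ref{lem:absorb}. Conversely, suppose that the union is stable with center $p$ of type $z$. Then $z$ is the greatest type occurring in the set containing $p$, so this set has color $z$. By $(*)$, every type $y$ occurring in another set satisfies $y\lhd z$. Part (2) follows from (1) for standard colors and is clear for minor ones. Part (3) follows from $(*)$.
\end{proof}

\subsection{Admissible subsurfaces}

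The \textit{pieces} of a compact connected subsurface $K\subset S$ are the closures of the components of $S\setminus K$. We call $K$ \textit{colored} if each piece has one boundary circle, has genus $0$ or $\infty$, and has a colored set of ends. Each piece and its boundary circle inherit that color.

By Lemma~\ref{lem:partition}, every compact set lies in a colored subsurface, and finitely many given ends with types in $Z$ may be taken as centers of distinct standard pieces. If $z\in Z$ is finite, then every colored subsurface has exactly $|z|$ pieces of color $z$, by Lemma~\ref{lem:colors}(3). If $S$ has finite genus, then every colored subsurface has the genus of $S$.

\begin{lemma}\label{lem:delta}
There is a colored subsurface $\Delta$ such that $\chi(\Delta)<0$, the group $\nu_\Delta$ is coarsely bounded, every piece is standard, and every color in $Z$ occurs.
\end{lemma}

\begin{proof}
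Choose a colored $K$ with $\nu_K$ coarsely bounded and with at least three pieces of each mobile color in $Z$. Take $K$ of positive genus if $S$ has infinite genus. Join each boundary circle of minor color $J$ to a circle of some mobile color $z\in J$, using disjoint arcs. Let $\Delta$ be the result of cutting along these arcs. Its pieces are standard by Lemma~\ref{lem:colors}(1). If $S$ has finite genus, then $E$ is infinite and $Z$ has a mobile member by Proposition~\ref{prop:Z}. So $\chi(\Delta)<0$ in every case.

Let $G_R$ be the subgroup of classes supported in a piece $R$. Then $\nu_\Delta$ is the product of the groups $G_{R'}$ over the pieces $R'$ of $\Delta$, so it suffices to conjugate each $G_{R'}$ into $\nu_K$. Either $R'$ is isotopic to a piece of $K$, or it has the same mobile color $z$ as a piece $R$ of $K$.

In the second case $R\cong R'$. Each of $S\setminus R$ and $S\setminus R'$ contains a piece whose color absorbs $z$. By Lemma~\ref{lem:absorb}, both have end space homeomorphic to $E$. Both also have the genus of $S$. Hence an element of $G$ carries $R'$ to $R$.
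\end{proof}

Fix $\Delta$, and let $m_z\geq1$ be its number of pieces of color $z$.

\begin{definition}
A colored subsurface $K$ is \textit{admissible} if $\genus K\geq\genus\Delta$ and $K$ has at least $m_z$ pieces of color $z$ for every $z\in Z$.
\end{definition}

Admissible subsurfaces are $\pi_1$-injective and have negative Euler characteristic.

\section{A uniform distance bound}\label{sec:cores}

Let $\M$ be the set of embeddings $g|_\Delta\colon\Delta\to S$ with $g\in\Homeo^+(S)$, up to ambient isotopy. Then $\M\cong G/\nu_\Delta$. Theorem~\ref{thm:car} gives a $G$-invariant metric $d$ on $\M$ for which the orbit map is a quasi-isometry.

\begin{definition}
Let $P$ be a compact connected oriented surface with a color assigned to each boundary circle. A \textit{realization} of $P$ is a homeomorphism $e$ onto an admissible subsurface of $S$ that preserves orientation and colors. We call $P$ a \textit{pattern} if it has a realization. A \textit{core} of $P$ is an embedding $f\colon\Delta\to\inter P$ such that $ef\in\M$ for some realization $e$.
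\end{definition}

\begin{lemma}\label{lem:cores}
Every pattern $P$ has a core. If $f$ is a core of $P$, then $ef\in\M$ for every realization $e$.
\end{lemma}

\begin{proof}
View $P$ as an admissible subsurface and select $m_z$ boundary circles of each color $z\in Z$. Every other circle has a minor or mobile color, which is absorbed by the color of some selected circle. Cut along disjoint arcs joining these pairs of circles. If $\genus P>\genus\Delta$, then $S$ has infinite genus. In that case, also cut along chains tethered to a non-planar piece until the genus is that of $\Delta$. The resulting subsurface has the same genus and the same pieces as $\Delta$, so it is a translate of $\Delta$. This gives a core.

Now let $f\colon\Delta\to\inter P$ be an orientation-preserving embedding and let $e$ be a realization. By Lemma~\ref{lem:colors}(1) and the classification of surfaces, $ef\in\M$ exactly when the following hold for each circle $\gamma\subset\partial\Delta$, with color $z$:
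\begin{itemize}
\item $f(\gamma)$ separates $P$, cutting off a subsurface $P_\gamma$ from $f(\Delta)$;
\item one circle of $\partial P$ in $P_\gamma$ has color $z$, and $z$ absorbs the colors of the others;
\item $P_\gamma$ is planar if the ends of type $z$ are planar.
\end{itemize}
These conditions do not involve $e$.
\end{proof}

A pattern with minor colors may have infinitely many $G$-orbits of realizations. Distances are nevertheless controlled.

\begin{proposition}\label{prop:bound}
Let $f,f'$ be cores of a pattern $P$. Then $d(ef,ef')$ is bounded as $e$ ranges over all realizations of $P$.
\end{proposition}

\begin{proof}
Write $f\approx f'$ if the conclusion holds; this is an equivalence relation. We induct on the number of boundary circles of minor color. If there are none, then any two realizations differ by a homeomorphism of $S$, and $d(ef,ef')$ is constant.

Let $u$ be a circle of minor color $J$. We first arrange that $P$ has more than $m_z$ circles of each mobile color $z\in J$. Given such a $z$, choose a circle whose color $x$ absorbs $z$. Attach a pair of pants to it, and color the two new circles $x$ and $z$. Since $T_x\cong T_x\sqcup T_z$, every realization extends over the pants. No minor circle has been added, so it suffices to treat the enlarged pattern.

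Let $\Gamma$ be the graph whose vertices are the circles of $\partial P$ with a color belonging to $J$. Two distinct circles are adjacent if the color of one absorbs the color of the other. We claim that $\Gamma$ is connected and has an edge. If $|J|\geq2$, this follows from the connectedness of $J$. If $J=\{z\}$, then $z$ is mobile by Proposition~\ref{prop:Z}, so $z\lhd x$ for some $x\in Z$. By transitivity $x\in J$, hence $z\lhd z$. Then $\Gamma$ is a complete graph on at least two vertices.

A \textit{tether} is an arc in $P$ from $u$ to a vertex $b$ of $\Gamma$. Cutting along a tether $a$ gives a surface $P_a$, and we give the merged circle the color of $b$. By Lemma~\ref{lem:colors}(1), realizations of $P$ restrict to realizations of $P_a$. Say that a core \textit{avoids} $a$ if it can be isotoped into $\inter P_a$. We make three observations.

\begin{enumerate}
\item \textit{Any two cores avoiding the same tether $a$ are equivalent.} After an isotopy they are cores of $P_a$, which has fewer minor circles. So the inductive hypothesis applies.

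\item \textit{Every core avoids some tether.} In the notation of the proof of Lemma~\ref{lem:cores}, the subsurface $P_\gamma$ containing $u$ also contains a circle whose color absorbs $J$. Join $u$ to that circle inside $P_\gamma$.

\item \textit{If tethers $a,a'$ are disjoint away from $u$ and end on adjacent vertices $b,b'$ of $\Gamma$, then some core avoids both.} Suppose that the color of $b'$ absorbs the color $z$ of $b$, so that $z$ is mobile. Cutting along $a\cup a'$ merges $u,b,b'$ into one circle with the color of $b'$. Among the standard colors, this loses just one circle of color $z$, which we had to spare. So the result is a pattern, and it has a core by Lemma~\ref{lem:cores}.
\end{enumerate}

Let $b,b'$ be adjacent. Apply Theorem~\ref{thm:arcs}(1) with $\Lambda=\{b,b'\}$ and with $D$ a point of $u$. It shows that any two tethers ending on $b$ or $b'$ are joined, up to isotopy, by a sequence of pairs as in (3). Since $\Gamma$ is connected and has an edge, the same is true of any two tethers. By (1), (2) and (3), all cores are equivalent.
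\end{proof}

\section{The poset of admissible subsurfaces}\label{sec:poset}

Let $\Q$ be the countable set of isotopy classes of admissible subsurfaces, ordered by inclusion up to isotopy. Put $c(K)=-\chi(K)$. We identify a poset with its order complex.

Suppose that $L\subset\inter K$ are admissible. Each piece of $L$ meets $K$ in a connected surface with at least two boundary circles, which we call a \textit{gap} of $L$ in $K$. Thus $c(L)\leq c(K)$, with equality only if all gaps are annuli. Hence $c$ is strictly increasing on $\Q$. Any two admissible subsurfaces lie in a third, so $\Q$ is directed and therefore contractible.

\begin{proposition}\label{prop:links}
For every $n\geq-1$ there is $N_n$ such that $\Q_{<K}=\{L\in\Q:L<K\}$ is $n$-connected whenever $c(K)\geq N_n$.
\end{proposition}

\begin{proof}
We induct on $n$, setting $N'=N_{n-1}$, or $N'=0$ if $n=-1$. Choose $k\geq2$ so that the three complexes of Theorem~\ref{thm:arcs} are $n$-connected once $|\Lambda|$, respectively the genus, is at least $k$. Put
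\[
M=(N'+2)(k+1)+n+2+\genus\Delta+\max_z m_z .
\]
There are finitely many colors. So we may choose $N_n\geq0$ such that $c(K)\geq N_n$ forces $K$ to have genus at least $M$, or at least $M$ boundary circles of one color. Fix such a $K$ and write
\[
\D=\Q_{<K},\qquad \D'=\{L\in\D: c(L)<N'\}.
\]
Each $L\in\D'$ has genus at most $N'$ and at most $N'+2$ gaps in $K$.

\medskip\noindent\textit{Step 1: an auxiliary complex.}
We choose one of the complexes of Theorem~\ref{thm:arcs} on $K$. In each case we check that it is $n$-connected, and that every $L\in\D'$ has a gap on which the corresponding complex is $n$-connected.

\textit{Case A: $\genus K\geq M$.} Then $S$ has infinite genus. Use tethered chains, with one interval of $I$ on the boundary of each non-planar piece of $K$. Each $L\in\D'$ has a gap of genus at least $k$. The piece of $L$ containing this gap has positive genus, hence infinite genus. So it contains a non-planar piece of $K$, and the gap meets $I$.

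\textit{Case B: at least $M$ circles have the same additive color.} Let $\Lambda$ be the set of circles of this color, and use the complex in Theorem~\ref{thm:arcs}(2). Each $L\in\D'$ has a gap containing at least $k$ circles of $\Lambda$.

\textit{Case C: at least $M$ circles have the same non-additive color $z$.} Let $\Lambda$ be the set of circles of color $z$. Since $M>m_z$, the type $z$ is mobile. Let $D$ consist of one point on the boundary of each piece of $K$ that has infinitely many ends of type $z$. Then $D$ is non-empty, and it misses $\Lambda$ by Lemma~\ref{lem:colors}(3). Use the complex in Theorem~\ref{thm:arcs}(1). Each $L\in\D'$ has a gap containing at least $k\geq2$ circles of $\Lambda$. By Lemma~\ref{lem:colors}(3), the piece of $L$ containing this gap has infinitely many ends of type $z$. So the gap meets $D$.

Let $\T$ be the $(n+1)$-skeleton of the chosen complex; it is $n$-connected. For $L\in\D'$, let $\T_L\subset\T$ consist of the systems that can be isotoped off $L$. The gaps are disjoint and $\pi_1$-injective, so $\T_L$ is the $(n+1)$-skeleton of the join of the complexes of the gaps. One factor of this join is $n$-connected, hence so is $\T_L$. If $L\leq L'$ then $\T_{L'}\subset\T_L$.

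\medskip\noindent\textit{Step 2: cutting.}
Let $\tau$ be a simplex of $\T$. The subsurface $K_\tau$ is colored. In Case A this is because handles are added only to pieces of infinite genus. In Case B it follows from Lemma~\ref{lem:colors}(2), and in Case C from Lemma~\ref{lem:absorb}. As $\tau$ has at most $n+2$ vertices, $K_\tau$ is admissible by the choice of $M$.

The assignment $\tau\mapsto K_\tau$ reverses order, so it defines a map $\psi\colon\T\to\D$ on the barycentric subdivision. By construction,
\[
\psi(\T_L)\subset\D_{\geq L}.
\]
In particular $\D$ is non-empty, which proves the case $n=-1$.

\medskip\noindent\textit{Step 3: filling spheres.}
Let $n\geq0$. Build $\D$ from $\D'$ by adding the remaining vertices $L$ in order of increasing $c(L)$. Each addition cones off $\Q_{<L}$, which is $(n-1)$-connected by induction. Hence the pair $(\D,\D')$ is $n$-connected. It therefore suffices to show that the inclusion $\iota\colon(\D')^{(n)}\to\D$ is null-homotopic.

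By the carrier lemma, there is a map $\varphi\colon(\D')^{(n)}\to\T$ sending each simplex $L_0<\dots<L_p$ into $\T_{L_0}$. Both $\iota$ and $\psi\varphi$ send this simplex into the cone $\D_{\geq L_0}$, so they are homotopic. Finally, $\varphi$ is null-homotopic, because its domain has dimension at most $n$ and $\T$ is $n$-connected.
\end{proof}

\begin{corollary}\label{cor:sublevel}
For $N\geq N_n$, the poset $\Q_N=\{K\in\Q:c(K)\leq N\}$ is $n$-connected.
\end{corollary}

\begin{proof}
The contractible complex $\Q$ is obtained from $\Q_N$ by successively coning off $n$-connected subcomplexes. Thus the pair $(\Q,\Q_N)$ is $(n+1)$-connected.
\end{proof}

\section{Geometric complexes for the mapping class group}\label{sec:complex}

Fix $n\geq0$ and $N\geq\max\{N_n,c(\Delta)\}$. Stabilizers in $\Q_N$ need not be coarsely bounded, since they act on compact subsurfaces through infinite groups. We remedy this by the standard device of replacing each simplex with a contractible complex (compare \cite[\S6.1]{Ge}). We do so in a way that depends only on colors.

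\subsection{Blowing up the poset}

Represent each simplex $\sigma=(K_0<\dots<K_p)$ of $\Q_N$ by nested subsurfaces. A \textit{morphism} from $\sigma$ to $\sigma'=(K'_0<\dots<K'_p)$ is an isotopy class of orientation-preserving homeomorphisms $K_p\to K'_p$ with a representative that carries each $K_i$ onto $K'_i$ and preserves the colors of $\partial K_i$. Isotopies need not fix the boundary pointwise.

Morphisms restrict to faces, and every $g\in G$ induces a morphism $\sigma\to g\sigma$. A morphism need not be induced by an element of $G$, but it is if all pieces of $K_p$ are standard. Since $c\leq N$ and there are finitely many colors, the simplices fall into finitely many isomorphism classes.

The group $\Aut(\sigma)$ has finite index in the stabilizer of a multicurve in $\Map(\inter K_p)$. It is therefore virtually an extension of a product of finite-type pure mapping class groups by a finitely generated abelian group. These groups are of type $F_\infty$ \cite{Ha}, hence so is $\Aut(\sigma)$.

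\begin{lemma}\label{lem:blowup}
There is a countable CW complex $Y\simeq\Q_N$ that is the union of contractible subcomplexes $B_\sigma$, indexed by the simplices of $\Q_N$, with the following properties.
\begin{enumerate}
\item $B_\sigma\cap B_\tau=B_{\sigma\cap\tau}$, where $B_\varnothing=\varnothing$.
\item Each morphism $\sigma\to\sigma'$ induces a cellular isomorphism $B_\sigma\to B_{\sigma'}$, compatibly with composition and with restriction to faces.
\item In each dimension, the cells of $Y$ fall into finitely many classes under these isomorphisms.
\item Each vertex of $Y$ lies in $B_K$ for a unique vertex $K$ of $\Q_N$, and $\Aut(K)$ acts freely on $B_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
We induct on $p=\dim\sigma$. Choose one simplex $\sigma$ in each isomorphism class. Choose a contractible free $\Aut(\sigma)$-complex $X$ with finitely many orbits of cells in each dimension. If $p=0$, set $B_\sigma=X$.

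If $p>0$, then $\Aut(\sigma)$ already acts on $\partial B_\sigma=\bigcup_{\tau\subsetneq\sigma}B_\tau$, preserving each $B_\tau$. The action on $X$ is free and each $B_\tau$ is contractible. So we may construct, one orbit of cells at a time, an equivariant cellular map
\[
\alpha\colon X\times\partial\sigma\to\partial B_\sigma
\qquad\text{with}\qquad \alpha(X\times\tau)\subset B_\tau .
\]
It is a homotopy equivalence $X\times\tau\to B_\tau$ for each proper face $\tau$, so by the gluing lemma it is a homotopy equivalence. Hence $B_\sigma=\partial B_\sigma\cup_\alpha(X\times\sigma)$ is contractible. No vertices have been added.

For each other $\sigma'$ in the class, fix a morphism $\theta_{\sigma'}\colon\sigma\to\sigma'$ and attach a copy of $X\times\sigma$ along $\theta_{\sigma'}\alpha$. Put $\theta_\sigma=\mathrm{id}$. A morphism $\theta\colon\sigma'\to\sigma''$ acts on these copies through $\theta_{\sigma''}^{-1}\theta\,\theta_{\sigma'}\in\Aut(\sigma)$. This gives (1)--(4). By the gluing lemma again, any map $\Q_N\to Y$ sending each $\sigma$ into $B_\sigma$ is a homotopy equivalence.
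\end{proof}

By (2), $G$ acts on $Y$, and the open subgroup $\nu_{K_p}$ fixes $B_\sigma$ pointwise.

\begin{lemma}\label{lem:qi}
The orbit map $\omega\colon G\to Y^{(1)}$ is a quasi-isometry.
\end{lemma}

\begin{proof}
The graph $Y^{(1)}$ is connected and the action on it is continuous and isometric. So a coarsely bounded generating set moves the base vertex a bounded distance, and $\omega$ is Lipschitz.

Assign to each vertex $v\in B_K$ an isotopy class of cores $f_v$ of $K$, in such a way that $f_{\theta v}=\theta f_v$ for every morphism $\theta$. This is possible by Lemmas~\ref{lem:cores} and~\ref{lem:blowup}(4): choose a core for one vertex in each class and transport it. Viewing $f_v$ as an embedding into $S$ gives a $G$-equivariant map $\pi\colon Y^{(0)}\to\M$.

We claim that $\pi$ is Lipschitz. Consider an edge of $B_\sigma$ with endpoints $v,w$, where $\sigma=(K_0<\dots<K_p)$. Then $f_v$ and $f_w$ are cores of the pattern $K_p$. Every morphism $\theta$ with source $\sigma$ is a realization of this pattern. By Proposition~\ref{prop:bound}, the distance
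\[
d\big(\pi(\theta v),\pi(\theta w)\big)=d(\theta f_v,\theta f_w)
\]
is bounded independently of $\theta$. There are finitely many classes of edges, so the claim follows. Now $\pi\omega$ is an orbit map to $\M$, hence a quasi-isometry. Therefore $\omega$ is a quasi-isometric embedding.

It remains to show that $\omega$ has coarsely dense image. Let $v\in B_K$ be a vertex and put $L=f_v(\Delta)$. Then $L$ is a translate of $\Delta$, and $\sigma=\{L,K\}$ is a vertex or an edge of $\Q_N$. Choose an edge path in $B_\sigma$ from $v$ to $B_L$. By Lemma~\ref{lem:cores}, any morphism $\theta$ with source $K$ carries $L$ to a translate of $\Delta$, preserving colors. So $\theta$ is also a morphism with source $\sigma$, and it transports the path.

There are finitely many classes of vertices. Hence every vertex is uniformly close to $\bigcup_{g\in G}B_{g\Delta}$. This union has finitely many $G$-orbits of vertices, because every element of $\Aut(\Delta)$ is induced by $G$.
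\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
The $(n+1)$-skeleton of $Y$ is $n$-connected, by Corollary~\ref{cor:sublevel} and Lemma~\ref{lem:blowup}. We have checked condition (i), and (ii) is Lemma~\ref{lem:qi}. Every cell lies in a finite subcomplex, and by Lemma~\ref{lem:blowup}(3) the size of the smallest one is bounded on the $(n+1)$-skeleton. This is (iii).

If there are finitely many types, then $Z$ contains them all and there are no minor colors. Every morphism is then induced by an element of $G$, so the $(n+1)$-skeleton has finitely many $G$-orbits of cells.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pres}]
A boundedly presented group is boundedly generated by definition. Conversely, let $Y$ be a simply connected geometric complex for $G$. Each $2$-cell is attached within a subgraph with at most $C$ edges. Hence $\pi_1(Y^{(1)})$ is normally generated by loops of length at most $C$, and Proposition~\ref{prop:ch} applies.
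\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pure}]
Hill proved that if $\PMap(S)$ is boundedly generated, then $S$ has finitely many ends \cite[Thm.~1.1]{Hi}. So $S$ is stable with finitely many types, and $\PMap(S)$ is an open normal subgroup of finite index in $G$.

Let $X$ be a coarsely bounded open symmetric generating set for $\PMap(S)$, and let $F\ni1$ be a transversal. Then $X\cup F$ is a coarsely bounded generating set for $G$. Each $fXf^{-1}$ with $f\in F$ is coarsely bounded in $\PMap(S)$, since conjugation is a continuous automorphism. The retraction $G\to\PMap(S)$ given by $hf\mapsto h$ is therefore Lipschitz, so the inclusion is a quasi-isometry.

Thus the complexes of Theorem~\ref{thm:model}(2) are cocompact geometric complexes for $\PMap(S)$. The bounded presentation follows as in the previous proof.
\end{proof}

\end{document}
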